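\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\lap}{\tilde{\triangle}}
\numberwithin{equation}{section}

\begin{document}
\title{Ricci flow and uniformization on two-dimensional polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniformization theorem for surfaces that branch along curves. A two-dimensional Riemannian polyhedron with no free edge, with connected links and with Euler number at most $1$ is conformal to one whose curvature is constant on the faces and vanishes on the edges and vertices. This solves the strong uniformization problem for triple junction surfaces of negative Euler number. The metric is a limit of the normalized Ricci flow, which exists for all time. An explicit triple junction surface shows that the theorem fails for Euler number $2$.
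\end{abstract}
\keywords{Ricci flow, Uniformization, Triple junction, Riemannian polyhedron}

\maketitle

\section{Introduction}\label{sec:intro}

Every metric on a closed surface is conformal to one of constant curvature, and Hamilton \cite{Ham} and Chow \cite{Chow} showed that the normalized Ricci flow finds it. For surfaces with boundary, there are corresponding results of Osgood, Phillips and Sarnak \cite{OPS} and Brendle \cite{Br}. For surfaces with cone points, the elliptic problem was studied by McOwen \cite{Mc}, Troyanov \cite{Tr} and Luo and Tian \cite{LT}, and the flow by Yin \cite{Y1,Y2}, Mazzeo, Rubinstein and Sesum \cite{MRS} and Phong, Song, Sturm and Wang \cite{PSSW}. In all these papers the underlying space is a manifold.

We are interested in surfaces that branch. The basic example is a triple junction surface, in which three sheets meet along a curve, as they do in a soap film. The sheets of a soap film induce the same length element on this curve. Moreover, their three geodesic curvatures add up to zero, because their conormals do. G. Wang \cite{Wang} considered the problem of uniformizing a triple junction surface subject to such conditions. For negative Euler number he proved a weak form of uniformization, in which each sheet has a boundary of constant geodesic curvature. He left open the strong form, in which the sheets have to fit together point by point under the given gluing. We solve this problem, for any number of sheets and with vertices allowed, and we find the first Euler number for which the answer is negative.

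We need some definitions. A \emph{polyhedron} $X$ is a finite connected two-dimensional simplicial complex such that every edge lies in at least two triangles and the link $L_v$ of every vertex $v$ is connected. Let $\Gamma$ be the union of the edges. A Riemannian metric $\bar g$ on $X$ consists of a smooth metric on each closed triangle, such that triangles with a common edge induce the same metric on it. Its curvature has three parts. On the triangles there is the Gauss curvature $K$. On an edge there is the sum $k$ of its geodesic curvatures in the adjacent triangles, where the boundary of a Euclidean disc counts as positively curved. At a vertex there is the defect
\begin{equation*}
\omega_v=(2-\chi(L_v))\pi-\ell_v,
\end{equation*}
where $\ell_v$ is the sum of all the angles at $v$. Adding the Gauss--Bonnet formulas of the triangles gives (compare \cite{BB})
\begin{equation}\label{eqn:GB}
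\kappa:=\int_X K\,dA+\int_\Gamma k\,ds=2\pi\chi(X)-\sum_v\omega_v .
\end{equation}
We call a metric \emph{balanced} if $k=0$.

To change the defects, a conformal factor has to be singular at the vertices. Given numbers $\beta_v>-1$, we denote by $(X,\beta)$ the class of conformal metrics which near each $v$ are $d_v^{2\beta_v}\bar g$ times a continuous positive factor of finite energy. Here $d_v$ is comparable to the distance from $v$; see Section \ref{sec:linear} for the precise definition. Such a metric has total angle $\ell_v=(1+\beta_v)\bar\ell_v$, where $\bar\ell_v$ is the total angle of $\bar g$. There is exactly one choice of $\beta$ for which all $\omega_v$ vanish. A balanced metric of constant Gauss curvature in this class is called \emph{uniform}. In other words, the whole curvature measure of a uniform metric is a constant multiple of its area.

Our main result is
\begin{thm}\label{thm:main}
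Let $(X,\bar g)$ be a Riemannian polyhedron.

(1) If $\chi(X)\leq 1$, then $\bar g$ is conformal to a uniform metric.

(2) If $\chi(X)\leq 0$, then this metric is unique up to a constant factor.

(3) Let $X_*$ be obtained by attaching the Euclidean disc of radius $2$ to the Euclidean unit disc by the locally isometric double covering of their boundaries. Then $X_*$ is a triple junction surface with $\chi(X_*)=2$, and it is not conformal to any uniform metric.
\end{thm}

Topologically, $X_*$ is a projective plane with a disc attached along a line. It plays the role that the teardrop plays among cone surfaces, although it has no cone point.

By a \emph{junction surface} we mean a connected space obtained from finitely many compact Riemannian surfaces $\Sigma_i$, the sheets, by attaching each of their boundary circles to one of finitely many circles by a Riemannian covering, so that at least two local sheets meet along each circle. After a smooth triangulation it is a polyhedron with all $\omega_v=0$. Hence $\beta=0$, and we obtain the following answer to Wang's problem.

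\begin{cor}\label{cor:junction}
On a junction surface with $\sum_i\chi(\Sigma_i)\leq 1$, there is a continuous function $u$, smooth up to the boundary on every sheet, such that $e^{2u}\bar g$ has the same constant Gauss curvature on all the sheets and the geodesic curvatures add up to zero at every point of the junction. If $\sum_i\chi(\Sigma_i)<0$, there is exactly one such metric of curvature $-1$.
\end{cor}

The existence statement comes from the normalized Ricci flow
\begin{equation}\label{eqn:nrf}
\frac{\partial g}{\partial t}=(r-2K)g,\qquad k=0,
\end{equation}
where $r=2\kappa/A$ and $A$ is the initial area. We treat it for arbitrary $\beta$. Set
\begin{equation*}
\ell=\min\set{2\pi,\ \min_v\ell_v}.
\end{equation*}

\begin{thm}\label{thm:flow}
The class $(X,\beta)$ contains balanced metrics with square integrable curvature. For any such initial metric, (\ref{eqn:nrf}) has a solution in $(X,\beta)$ for all $t\geq 0$, and its area is constant. For $t>0$, the solution is smooth up to the edges away from the vertices and its curvature is continuous on $X$. If $\kappa<2\ell$, then the conformal factor converges uniformly as $t\to\infty$, and the limit is a balanced metric of constant curvature.
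\end{thm}

When $X$ is a manifold, $\kappa<2\ell$ is the subcritical condition of \cite{Tr}. The proofs rest on the following three points.

(1) The condition $k=0$ is the natural boundary condition of the Dirichlet energy on $X$. We therefore work in the energy space and use no pointwise bound for a gradient. Two techniques are taken from \cite{Y2}: the maximum principle is proved by an energy argument, and regularity in space is read off from the Poisson equation once the time derivatives are controlled.

(2) Long time existence follows from a bound for the Ricci potential, as in \cite{Cao,Ham}. Convergence follows from integral estimates as in Struwe \cite{St}. The threshold $2\ell$ comes from a Moser--Trudinger inequality on polyhedra, which is proved in the Appendix.

(3) On the teardrop, constant curvature is excluded by a conformal gradient vector field. For $X_*$ we use a different obstruction. The Schwarzian derivatives of the developing maps of the two discs are coupled along the junction. This leads to a nonlocal system on the circle, and we show that it has no solution.

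\begin{rem}
For three connected orientable sheets glued by diffeomorphisms along a single circle, the Euler number is odd. So Corollary \ref{cor:junction} covers all of these surfaces except the one made of three discs. We do not decide that case, nor do we classify the polyhedra with $\chi(X)\geq 2$ that have a uniform metric.
\end{rem}

\section{Poisson equation and maximum principle}\label{sec:linear}

\subsection{Function spaces}

Near a vertex $v$, replace $\bar g$ on each triangle by its value at $v$, using the affine structure of the triangle. These constant metrics agree on common edges and define a Euclidean cone over the graph $L_v$, which has length $\bar\ell_v$. Let $d_v$ be the distance from $v$ in this cone. Choose a function $\sigma$ which equals $\beta_v\log d_v$ near each $v$ and which, away from the vertices, is continuous on $X$ and smooth on each triangle. If $\beta=0$, take $\sigma=0$. Our background metric is
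\begin{equation*}
\tilde g=W\bar g,\qquad W=e^{2\sigma}.
\end{equation*}
Its curvature measure away from the vertices is
\begin{equation*}
\mu=(\bar K-\bar\triangle\sigma)\,d\bar A+\Big(\bar k+\sum\partial_\nu\sigma\Big)\,d\bar s ,
\end{equation*}
where the sum is over the outer conormals of the triangles adjacent to an edge. For the cone metric, $\log d_v$ is harmonic on each triangle and has zero conormal derivative. Hence the first density in $\mu$ is $O(d_v^{-1})$ and the second is bounded. By the divergence theorem, the terms containing $\sigma$ contribute $\sum_v\beta_v\bar\ell_v$ to the total mass. Therefore $\mu(X)=\kappa$ is given by (\ref{eqn:GB}) with $\ell_v=(1+\beta_v)\bar\ell_v$.

The Dirichlet form
\begin{equation*}
E(\varphi,\psi)=\int_X\nabla\varphi\cdot\nabla\psi\,dA,\qquad E(\varphi)=E(\varphi,\varphi),
\end{equation*}
is conformally invariant. Let $H$ be the completion of the Lipschitz functions on $(X,\bar g)$ in the norm $(E(\varphi)+\int\varphi^2d\bar A)^{1/2}$. Unless another measure is named, $L^a$ and $\norm{\cdot}_a$ refer to $d\tilde A$, and $\bar\varphi$ is the average of $\varphi$ with respect to $d\tilde A$.

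Since $\beta_v>-1$, the functions $W^{1+\varepsilon}$ and $W^{-\varepsilon}$ are in $L^1(d\bar A)$ for small $\varepsilon>0$. We apply the usual embedding theorems on each triangle, together with the H\"older inequality. This shows that $H$ embeds compactly in $L^a$ for $1\leq a<\infty$, with
\begin{equation}\label{eqn:trudinger}
\norm{\varphi}_a\leq C\sqrt a\norm{\varphi}_H ,
\end{equation}
and that $\mu$ is a bounded functional on $H$. Only constants have zero energy, so $\norm{\varphi-\bar\varphi}_H^2\leq CE(\varphi)$. Finally, each triangle with the metric $\tilde g$ is a finite union of pieces bi-Lipschitz to Euclidean triangles. The Gagliardo--Nirenberg inequality on the pieces gives
\begin{equation}\label{eqn:GN}
\norm{\varphi}_3^3\leq C\norm{\varphi}_2^2\big(E(\varphi)^{1/2}+\norm{\varphi}_2\big).
\end{equation}

Let $\lap$ be the nonpositive self-adjoint operator on $L^2$ defined by $E$. Its domain $D$ consists of those $U\in H$ for which there is $f\in L^2$ with $E(U,\varphi)=-\int f\varphi\,d\tilde A$ for all $\varphi\in H$, and then $\lap U=f$. We put $\norm{U}_D=\norm{U}_2+\Vert\lap U\Vert_2$. Note that
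\begin{equation}\label{eqn:interH}
E(U)\leq\norm{U}_2\Vert\lap U\Vert_2 .
\end{equation}

\begin{defn}
The class $(X,\beta)$ consists of the metrics $e^{2u}\tilde g$ with $u\in H\cap C(X)$. Such a metric is balanced with curvature $K\in L^2$ if
\begin{equation}\label{eqn:weak}
E(u,\varphi)+\int_X\varphi\,d\mu=\int_XK\varphi\,e^{2u}d\tilde A\qquad\mbox{for all }\varphi\in H .
\end{equation}
\end{defn}

Where $u$ is smooth up to the edges, integration by parts in (\ref{eqn:weak}) shows that $K$ is the Gauss curvature and that $k=0$.

\subsection{Poisson equation}

The polyhedron $(X,\bar g)$ is volume doubling and, its links being connected, satisfies the scale invariant Poincar\'e inequality \cite{PS}. By \cite{PS,Sturm}, the heat semigroup $P_t$ of $E$ on $L^2(d\bar A)$ therefore has a continuous kernel with
\begin{equation}\label{eqn:gauss}
0\leq p_t(x,y)\leq Ct^{-1}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big)\qquad\mbox{for }0<t\leq 1 .
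\end{equation}

\begin{lem}\label{lem:sup}
Let $s>1$, $F\in L^s(d\bar A)$ and $b\in L^\infty(\Gamma)$. Suppose that $U\in H$ satisfies
\begin{equation}\label{eqn:poisson}
E(U,\varphi)=\int_XF\varphi\,d\bar A+\int_\Gamma b\varphi\,d\bar s\qquad\mbox{for all }\varphi\in H .
\end{equation}
Then $U$ is continuous, and for $0<\tau\leq 1$,
\begin{equation*}
\norm{U}_\infty\leq C\Big(\tau^{-1}\norm{U}_{L^1(d\bar A)}+\tau^{1-1/s}\norm{F}_{L^s(d\bar A)}+\tau^{1/2}\norm{b}_\infty\Big).
\end{equation*}
\end{lem}

\begin{proof}
We have $-\partial_tP_tU(x)=E(U,p_t(x,\cdot))$. By (\ref{eqn:poisson}) and (\ref{eqn:gauss}), this is a continuous function of $x$ bounded by
\begin{equation*}
Ct^{-1/s}\norm{F}_{L^s(d\bar A)}+Ct^{-1/2}\norm{b}_\infty .
\end{equation*}
The bound is integrable at $t=0$, so $P_tU$ converges uniformly to $U$. It remains to integrate over $(0,\tau)$ and to use $\norm{P_\tau U}_\infty\leq C\tau^{-1}\norm{U}_{L^1(d\bar A)}$.
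\end{proof}

\begin{cor}\label{cor:sup}
(1) Let $a>1$ and let $f\in L^a$ have average zero. Then there is $U\in H$, unique up to a constant, with $E(U,\varphi)=-\int f\varphi\,d\tilde A$ for all $\varphi\in H$. It is continuous and $\norm{U-\bar U}_\infty\leq C\norm{f}_a$.

(2) We have $D\subset C(X)$, and there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{eqn:inter}
\norm{U}_\infty\leq C\norm{U}_2^{1-\vartheta}\norm{U}_D^{\vartheta}\qquad\mbox{for }U\in D .
\end{equation}
\end{cor}

\begin{proof}
(1) The Lax--Milgram theorem gives $U$ with $\norm{U-\bar U}_H\leq C\norm{f}_a$. Since $W^{1+\varepsilon}$ is integrable, the H\"older inequality gives $\norm{fW}_{L^s(d\bar A)}\leq C\norm{f}_a$ for some $s>1$. Now apply Lemma \ref{lem:sup} with $\tau=1$.

(2) Assume $\norm{U}_D=1$ and write $\delta=\norm{U}_2\leq 1$. By (1), $U$ is continuous and $\norm{U}_\infty\leq C$. For small $c>0$,
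\begin{equation*}
\int_X\abs{U}d\bar A\leq C\int_X(U^2W)^cW^{-c}d\bar A\leq C\delta^{2c}\Big(\int_XW^{-c/(1-c)}d\bar A\Big)^{1-c}\leq C\delta^{2c}.
\end{equation*}
Lemma \ref{lem:sup} with $\tau=\delta^c$ gives $\norm{U}_\infty\leq C\delta^{c(1-1/s)}$.
\end{proof}

A \emph{book} is an open subset of $X$ made of at least two half-discs glued along their diameters, such that $\bar g$ and $\sigma$ are smooth on each half-disc up to the diameter. Every point which is not a vertex lies on the diameter of a book. On a junction surface with $\beta=0$ this is true of every point, including the vertices of the auxiliary triangulation.

\begin{lem}\label{lem:regular}
Let $U$ satisfy (\ref{eqn:poisson}). Suppose that, in some book, $F$ is in $W^{j,2}$ on each half-disc and the line term is carried by the diameter and has a smooth density. Then $U$ is in $W^{j+2,2}$ on each half-disc of any smaller book, with the corresponding linear estimate.
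\end{lem}

\begin{proof}
On each half-disc use Fermi coordinates $(x,y)$, $y\geq 0$, where $x$ is the common arc length on the diameter. A small translation in $x$, made on all the half-discs at once, preserves the functions in $H$ with compact support in the book. So difference quotients in $x$ can be used in (\ref{eqn:poisson}) exactly as for the Neumann problem, the line term being estimated by the trace theorem. This gives local $L^2$ bounds for $\nabla\partial_x^iU$, $i\leq j+1$. The other derivatives are obtained one after another by solving the equation $-\bar\triangle U=F$ for $\partial_y^2U$ on each half-disc.
\end{proof}

By repeated use of this lemma, a solution of (\ref{eqn:weak}) with constant $K$ is smooth up to the diameter on each half-disc of every book.

\subsection{Maximum principle}

The next lemma is the energy maximum principle of \cite[Section 2.2]{Y2} in our setting.

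\begin{lem}\label{lem:maximum}
Let $\log\rho\in C^1([t_0,t_1];C(X))$ and $\psi\in C^1([t_0,t_1];D)$. If
\begin{equation*}
\partial_t\psi=\rho^{-1}\lap\psi+r\psi ,
\end{equation*}
then $\norm{\psi(t)}_\infty\leq e^{r(t-t_0)}\norm{\psi(t_0)}_\infty$.
\end{lem}

\begin{proof}
Let $\xi$ be the positive part of $e^{-r(t-t_0)}\psi-\norm{\psi(t_0)}_\infty$. It belongs to $H$, and
\begin{equation*}
\frac{d}{dt}\int_X\rho\xi^2d\tilde A=-2E(\xi)+\int_X(\partial_t\rho)\xi^2d\tilde A\leq C\int_X\rho\xi^2d\tilde A .
\end{equation*}
Since $\xi(t_0)=0$, we get $\xi=0$. The same argument applies to $-\psi$.
\end{proof}

\section{Local existence}\label{sec:local}

Let $A$ be the area of $\tilde g$ and $r=2\kappa/A$. The measure $r\,d\tilde A-2\mu$ has total mass zero, so there is $h\in H$ with
\begin{equation*}
E(h,\varphi)+2\int_X\varphi\,d\mu=r\int_X\varphi\,d\tilde A\qquad\mbox{for all }\varphi\in H .
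\end{equation*}
By Lemmas \ref{lem:sup} and \ref{lem:regular}, $h$ is continuous on $X$ and smooth in every book. Write a metric in $(X,\beta)$ as
\begin{equation*}
g=\rho\tilde g,\qquad\rho=e^{U+h}.
\end{equation*}
By (\ref{eqn:weak}), $g$ is balanced with curvature in $L^2$ if and only if $U\in D$, and then
\begin{equation}\label{eqn:K}
2K\rho=r-\lap U .
\end{equation}
Taking $U=0$ proves the first sentence of Theorem \ref{thm:flow}. By parabolic scaling, we may assume that the initial metric has area $A$. The flow (\ref{eqn:nrf}) becomes
\begin{equation}\label{eqn:rf}
\partial_t\rho=\rho\,\partial_tU=\lap U+r(\rho-1).
\end{equation}

We use the following theorem on quasilinear equations \cite[Theorems 5.1.1 and 5.2.1]{PrS}. Let $Y_1$ be a Banach space densely embedded in a Banach space $Y_0$, let $1<p<\infty$, and let $Y=(Y_0,Y_1)_{1-1/p,p}$ be the real interpolation space. Suppose that $\mathcal A:Y\to\mathcal L(Y_1,Y_0)$ and $\mathcal B:Y\to Y_0$ are smooth and that each $\mathcal A(U)$ has maximal $L^p$ regularity on bounded intervals. Then each point of $Y$ has a neighborhood and a time $T>0$ such that, for every initial value in the neighborhood,
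\begin{equation*}
\partial_tU+\mathcal A(U)U=\mathcal B(U)
\end{equation*}
has a unique solution in $W^{1,p}(0,T;Y_0)\cap L^p(0,T;Y_1)$. This solution belongs to $C([0,T];Y)\cap C^\infty((0,T);Y_1)$.

\begin{thm}\label{thm:short}
Let $U_0\in D$ and $\int e^{U_0+h}d\tilde A=A$. Then (\ref{eqn:rf}) has a solution
\begin{equation*}
U\in C([0,T);C(X))\cap C^\infty((0,T);D)
\end{equation*}
with initial value $U_0$, such that either $T=\infty$ or $\norm{U(t)}_D\to\infty$ as $t\to T$. The area of $g(t)$ is $A$. For $t>0$ the curvature is continuous on $X$ and $U$ is smooth in every book.
\end{thm}

\begin{proof}
Take $Y_0=L^2$, $Y_1=D$, and $p$ so large that $1-1/p>\vartheta$. By (\ref{eqn:inter}),
\begin{equation*}
Y\subset(Y_0,Y_1)_{\vartheta,1}\subset C(X).
\end{equation*}
Hence the maps
\begin{equation*}
\mathcal A(U)=-e^{-U-h}\lap,\qquad\mathcal B(U)=r(1-e^{-U-h})
\end{equation*}
are smooth on $Y$. The operator $\mathcal A(U)$ is self-adjoint and nonnegative for the equivalent inner product of $L^2(e^{U+h}d\tilde A)$. It has maximal $L^p$ regularity by de Simon's theorem \cite{dS}, which applies to all analytic semigroups on Hilbert spaces. Let $U$ be the solution given by the theorem above, on its maximal interval $[0,T)$.

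The embedding of $D$ in $L^2$ is compact, and so is its embedding in $Y$. If $T<\infty$ and $U(t_i)$ were bounded in $D$ for some $t_i\to T$, a subsequence would converge in $Y$. The existence time from these initial values would be uniform, which contradicts maximality.

Integrating (\ref{eqn:rf}) gives $\frac{d}{dt}\int\rho\,d\tilde A=r(\int\rho\,d\tilde A-A)$, so the area stays equal to $A$. For $t>0$ we have $r-2K=\partial_tU\in D\subset C(X)$.

Finally, Lemma \ref{lem:regular} shows that in a book $U$ is a smooth function of $t>0$ with values in $W^{2,2}_{\rm loc}$ of each half-disc. Suppose this is known with $W^{j,2}_{\rm loc}$, $j\geq 2$. That space is an algebra, so the same is true of
\begin{equation*}
\lap U=e^{U+h}(\partial_tU-r)+r .
\end{equation*}
Lemma \ref{lem:regular} then improves $j$ to $j+2$.
\end{proof}

\section{Long time existence and convergence}\label{sec:long}

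In this section $U$ is the solution given by Theorem \ref{thm:short}. We write
\begin{equation*}
z=\partial_tU=r-2K,\qquad y(t)=\int_X\rho z^2d\tilde A ,
\end{equation*}
and we use the Liouville energy
\begin{equation*}
\mathcal F(U)=\frac12E(U)+2\kappa\Big(\bar U-\log\int_Xe^{U+h}d\tilde A\Big).
\end{equation*}
Since the area is $A$ and $rA=2\kappa$, equation (\ref{eqn:rf}) gives, for $t>0$,
\begin{equation}\label{eqn:gradient}
\mathcal F'(U)\varphi=-\int_X\rho z\varphi\,d\tilde A,\qquad\frac{d}{dt}\mathcal F(U)=-y .
\end{equation}

\subsection{Long time existence}

\begin{lem}\label{lem:c0}
If $0<t_0\leq t<T$ and $t-t_0\leq S$, then $\norm{U(t)}_\infty$ is bounded by a constant depending only on $S$, $\norm{U(t_0)}_\infty$ and the background metric.
\end{lem}

\begin{proof}
Let $\phi(t_0)\in D$ be the solution of $\lap\phi(t_0)=\rho(t_0)-1$ with average zero. Corollary \ref{cor:sup} bounds it in terms of $\norm{U(t_0)}_\infty$. Extend it to later times by the ordinary differential equation in $D$
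\begin{equation*}
\partial_t\phi=U+r\phi .
\end{equation*}
By (\ref{eqn:rf}), the function $\eta=\lap\phi-(\rho-1)$ satisfies $\partial_t\eta=r\eta$, so it remains zero. Put $\psi=\partial_t\phi$. Then $\lap\psi=\partial_t\rho=\rho z$, and therefore
\begin{equation*}
\partial_t\psi=z+r\psi=\rho^{-1}\lap\psi+r\psi .
\end{equation*}
Lemma \ref{lem:maximum} bounds $\psi$. Integration in time bounds $\phi$, and $U=\psi-r\phi$.
\end{proof}

\begin{lem}\label{lem:energy}
Let $0<t_0\leq t_1<T$ and suppose $\norm{U}_\infty\leq M$ on $[t_0,t_1]$. Then
\begin{equation*}
y(t_1)\leq y(t_0)\exp\Big(C\int_{t_0}^{t_1}(1+y)\,dt\Big),\qquad\norm{U(t_1)}_D\leq C\big(1+y(t_1)^{1/2}\big),
\end{equation*}
where $C$ depends only on $M$ and the background metric.
\end{lem}

\begin{proof}
Differentiating (\ref{eqn:rf}) in $t$, we get $\rho\,\partial_tz=\lap z+r\rho z-\rho z^2$. Hence
\begin{equation*}
y'=-2E(z)+2ry-\int_X\rho z^3d\tilde A .
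\end{equation*}
By (\ref{eqn:GN}), the last term is at most $Cy(E(z)^{1/2}+y^{1/2})\leq E(z)+C(y+y^2)$ in absolute value. So $y'\leq C(1+y)y$, which gives the first inequality. The second follows from (\ref{eqn:rf}).
\end{proof}

\begin{prop}\label{prop:long}
The solution exists for all time.
\end{prop}

\begin{proof}
Suppose $T<\infty$. By Lemma \ref{lem:c0}, $U$ is uniformly bounded on $[T/2,T)$. So $\mathcal F(U)$ is bounded from below there, and $y$ is integrable by (\ref{eqn:gradient}). Lemma \ref{lem:energy} then bounds $\norm{U}_D$, which contradicts Theorem \ref{thm:short}.
\end{proof}

\subsection{Convergence}

Assume now that $\kappa<2\ell$. We need the following inequality, whose proof is in the Appendix.

\begin{lem}\label{lem:MT}
For $0<\ell'<\ell$ there is a constant $C$ such that, for all $U\in H$,
\begin{equation*}
\log\int_Xe^{U-\bar U}d\tilde A\leq\frac{1}{8\ell'}E(U)+C .
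\end{equation*}
\end{lem}

\begin{lem}\label{lem:uniform}
The norm $\norm{U(t)}_D$ is bounded for $t\geq 1$, and $y(t)\to 0$ as $t\to\infty$.
\end{lem}

\begin{proof}
If $\kappa\leq 0$, Jensen's inequality gives $\mathcal F\geq\frac12E-C$. If $\kappa>0$, choose $\ell'\in(\kappa/2,\ell)$. Then Lemma \ref{lem:MT} gives
\begin{equation*}
\mathcal F\geq\frac12\Big(1-\frac{\kappa}{2\ell'}\Big)E-C .
\end{equation*}
In both cases (\ref{eqn:gradient}) shows that $E(U(t))$ is bounded for $t\geq 1$ and that $\int_1^\infty y\,dt<\infty$. The area being fixed, $\bar U$ is bounded from above by Jensen's inequality and from below by Lemma \ref{lem:MT}. Applying Lemma \ref{lem:MT} to $3U$, we see that $\rho$ is bounded in $L^3$.

Choose $t_j\in[j,j+1]$ with $y(t_j)\to 0$. Since
\begin{equation*}
\norm{\rho z}_{3/2}\leq\norm{\rho}_3^{1/2}y^{1/2},
\end{equation*}
the functions $\lap U(t_j)$ are bounded in $L^{3/2}$. By Corollary \ref{cor:sup}, $\norm{U(t_j)}_\infty$ is bounded. Lemma \ref{lem:c0}, applied on $[t_j,t_j+2]$, now bounds $\norm{U(t)}_\infty$ for all $t\geq 1$. Both claims follow from Lemma \ref{lem:energy} on the same intervals.
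\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Only the convergence is left. By Lemma \ref{lem:uniform}, there are $s_i\to\infty$ such that $U(s_i)$ converges in $L^2$, and weakly in $D$, to some $U_\infty$. By (\ref{eqn:interH}) and (\ref{eqn:inter}), on bounded subsets of $D$ the distance in $L^2$ controls the distances in $H$ and in $C(X)$. Since $y\to 0$, we can pass to the limit in (\ref{eqn:rf}) and obtain
\begin{equation*}
\lap U_\infty+r(e^{U_\infty+h}-1)=0 .
\end{equation*}
By (\ref{eqn:K}), the limit metric is balanced and has curvature $r/2$. Moreover, $\mathcal F'(U_\infty)=0$.

To see that the whole flow converges, we use the method of Simon \cite{Si}. The gradient inequality in \cite{FM} applies to a real analytic function $\mathcal F$ on a Hilbert space $H$, at a critical point $U_\infty$ where the Hessian $H\to H^*$ is Fredholm of index zero. It gives $\alpha\in(0,1/2]$, $\delta>0$ and $C$ such that
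\begin{equation*}
\abs{\mathcal F(U)-\mathcal F(U_\infty)}^{1-\alpha}\leq C\norm{\mathcal F'(U)}_{H^*}\qquad\mbox{if }\norm{U-U_\infty}_H<\delta .
\end{equation*}
Our $\mathcal F$ is analytic by (\ref{eqn:trudinger}), and its Hessian is a compact perturbation of the inner product of $H$. So the inequality applies.

Put $G(t)=\mathcal F(U(t))-\mathcal F(U_\infty)$, which decreases to zero. If it vanishes at a finite time, the flow is stationary from then on. Otherwise (\ref{eqn:gradient}) gives, as long as $U$ stays in the above ball,
\begin{equation*}
-\frac{d}{dt}G^\alpha=\alpha G^{\alpha-1}y\geq cy^{1/2}\geq c'\norm{\partial_tU}_2 .
\end{equation*}
Thus $\norm{U(t)-U(s_i)}_2\leq CG(s_i)^\alpha$ from time $s_i$ until $U$ leaves the ball. By (\ref{eqn:interH}), it never leaves if $i$ is large. Letting $i\to\infty$, we conclude that $U(t)\to U_\infty$ in $L^2$, and hence uniformly.
\end{proof}

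\begin{proof}[Proof of Theorem \ref{thm:main} (1), (2) and Corollary \ref{cor:junction}]
Choose $\beta$ so that $\ell_v=(2-\chi(L_v))\pi$ for all $v$. Every vertex of the graph $L_v$ has degree at least two, so $\chi(L_v)\leq 0$ and $\ell=2\pi$. By (\ref{eqn:GB}), $\kappa=2\pi\chi(X)$. Hence $\kappa<2\ell$ if $\chi(X)\leq 1$, and Theorem \ref{thm:flow} gives a uniform metric.

Suppose $\chi(X)\leq 0$ and let $e^{2u_1}\tilde g$, $e^{2u_2}\tilde g$ be uniform metrics of the same area. Taking $\varphi=1$ in (\ref{eqn:weak}), we see that they have the same curvature $K\leq 0$. Taking $\varphi=u_1-u_2$, we get
\begin{equation*}
E(u_1-u_2)=K\int_X(e^{2u_1}-e^{2u_2})(u_1-u_2)\,d\tilde A\leq 0 .
\end{equation*}
So $u_1-u_2$ is constant, and the constant is zero because the areas agree. A junction surface is covered by books, so the smoothness in Corollary \ref{cor:junction} follows from Lemma \ref{lem:regular}.
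\end{proof}

\section{A triple junction surface with no uniform metric}\label{sec:example}

In this section we prove Theorem \ref{thm:main} (3). Conformally, $X_*$ consists of two closed unit discs $D_1$ and $D_2$, with coordinates $z$ and $\zeta$, glued along their boundaries by $z=\zeta^2$. We parametrize the junction by $z=e^{i\theta}$. Three local sheets meet along it, and $\chi(X_*)=2$.

Suppose that there is a uniform metric. By (\ref{eqn:GB}) its curvature is positive, and we scale it to be $1$. Then the total area is $4\pi$. The metric is $e^{2u_1}\abs{dz}^2$ on $D_1$ and $e^{2u_2}\abs{d\zeta}^2$ on $D_2$, where by Lemma \ref{lem:regular} the $u_i$ are smooth on the closed discs and
\begin{equation}\label{eqn:liouville}
\triangle u_i+e^{2u_i}=0 .
\end{equation}

\subsection{Reduction to the circle}

We first use the sphere covering inequality of Gui and Moradifam \cite{GM}. It says that if $\Omega$ is a bounded simply connected plane domain with piecewise smooth boundary, and $u,u'\in C^2(\overline\Omega)$ solve (\ref{eqn:liouville}) with $u>u'$ in $\Omega$ and $u=u'$ on $\partial\Omega$, then
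\begin{equation}\label{eqn:covering}
\int_\Omega\big(e^{2u}+e^{2u'}\big)\geq 4\pi .
\end{equation}

\begin{lem}\label{lem:even}
The function $u_2$ is even.
\end{lem}

\begin{proof}
Let $\xi(\zeta)=u_2(\zeta)-u_2(-\zeta)$. Opposite points of $\partial D_2$ are identified, so $\xi=0$ on $\partial D_2$. Also, $\triangle\xi+c\xi=0$ for a smooth function $c$. Suppose $\xi$ is not identically zero. By the standard local description of nodal sets in the plane, it has finitely many nodal domains, and their boundaries are piecewise smooth. A nodal domain which is not simply connected surrounds another one, so there is a simply connected nodal domain $\Omega$. Since $\xi$ is odd, $\Omega$ and $-\Omega$ are disjoint. By (\ref{eqn:covering}), applied to $u_2(\zeta)$ and $u_2(-\zeta)$, the area of $\Omega\cup(-\Omega)$ is at least $4\pi$. This is impossible, because $D_1$ has positive area.
\end{proof}

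For a function on the circle, $\mean{\cdot}$ denotes the average in $\theta$ and a prime denotes $d/d\theta$.

\begin{lem}\label{lem:system}
There are smooth real $2\pi$-periodic functions $f,\gamma,q,\tilde q$ such that
\begin{gather}
\gamma^2=1+4q,\label{eqn:s1}\\
\gamma'-f'\gamma=\tilde q,\label{eqn:s2}\\
f''-\tfrac12f'^2+\tfrac12e^{2f}=-q,\label{eqn:s3}
\end{gather}
the Fourier coefficients of $q$ of order $0$ and $\pm1$ vanish, and $\mean{\tilde q^2}=\mean{q^2}$.
\end{lem}

\begin{proof}
By (\ref{eqn:liouville}), the functions
\begin{equation*}
S_1=2\big(\partial_z^2u_1-(\partial_zu_1)^2\big),\qquad S_2=2\big(\partial_\zeta^2u_2-(\partial_\zeta u_2)^2\big)
\end{equation*}
are holomorphic. They are the Schwarzian derivatives of the developing maps; see \cite{GaM} for their use in a boundary problem with one sheet. Let $w=\theta+i\tau$ with $\tau\geq 0$, and substitute $z=e^{iw}$, $\zeta=e^{iw/2}$. The two metrics become $e^{2V_j}\abs{dw}^2$, where
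\begin{equation*}
V_1=u_1-\tau,\qquad V_2=u_2-\tau/2-\log 2 .
\end{equation*}
Both $V_j$ solve (\ref{eqn:liouville}), and by Lemma \ref{lem:even} both are $2\pi$-periodic in $\theta$. Set $Q_j=2(\partial_w^2V_j-(\partial_wV_j)^2)$. The chain rule gives
\begin{equation}\label{eqn:Q}
Q_1=\frac12-z^2S_1(z),\qquad Q_2=\frac18-\frac14\zeta^2S_2(\zeta).
\end{equation}
Since $S_2$ is even, both $Q_j$ are holomorphic functions of $z=\zeta^2$ in the unit disc.

On $\tau=0$ the length elements agree, so $V_1=V_2=:f$. The geodesic curvature of the boundary of $D_j$ is $e^{-f}\gamma_j$, where $\gamma_j=-\partial_\tau V_j$. The disc $D_2$ is counted twice, so the metric is balanced exactly when
\begin{equation*}
\gamma_1+2\gamma_2=0 .
\end{equation*}
Using $\partial_\tau^2V_j=-f''-e^{2f}$ on $\tau=0$, we find there
\begin{equation}\label{eqn:boundary}
Q_j=f''-\tfrac12f'^2+\tfrac12e^{2f}+\tfrac12\gamma_j^2+i(\gamma_j'-f'\gamma_j).
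\end{equation}
Hence $Q_1+2Q_2$ is real on the unit circle. It is therefore constant, and by (\ref{eqn:Q}) the constant is $3/4$. Write $\gamma=\gamma_1$. By (\ref{eqn:boundary}), the real part of $Q_1-Q_2$ on the circle is $3\gamma^2/8$. These two facts give
\begin{equation*}
{\rm Re}\,Q_1=\tfrac14(1+\gamma^2)\qquad\mbox{on the circle}.
\end{equation*}
Let $q+i\tilde q$ be the boundary value of $Q_1-\frac12$. Then (\ref{eqn:s1}) holds, and (\ref{eqn:s2}) and (\ref{eqn:s3}) are the imaginary and real parts of (\ref{eqn:boundary}) for $j=1$. The last two claims hold because $Q_1-\frac12$ vanishes to second order at $z=0$.
\end{proof}

\subsection{The system has no solution}

Take functions as in Lemma \ref{lem:system} and put
\begin{equation*}
I=\mean{\gamma'^2}.
\end{equation*}
Let $P$ be the periodic primitive of $q$ with average zero.

\begin{lem}\label{lem:q}
We have $\mean{q^2}\leq I/5$ and $\mean{P^2}\leq I/24$.
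\end{lem}

\begin{proof}
By (\ref{eqn:s1}), $\mean{\gamma^2}=1$ and $q'=\gamma\gamma'/2$. Therefore
\begin{equation*}
\mean{\abs{q'}}^2\leq I/4 .
\end{equation*}
Let $c_n$ be the Fourier coefficients of $q'$. They vanish for $\abs{n}\leq 1$, and $\abs{c_n}^2\leq I/4$. So
\begin{equation*}
\mean{P^2}=\sum_{\abs{n}\geq 2}\frac{\abs{c_n}^2}{n^4}\leq\frac I2\Big(\frac{\pi^4}{90}-1\Big)\leq\frac{I}{24}.
\end{equation*}
Next,
\begin{equation*}
\mean{q^2}=\sum_{n\neq 0}\frac{\abs{c_n}^2}{n^2}=\frac{1}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}B(\theta_1-\theta_2)q'(\theta_1)q'(\theta_2)\,d\theta_1d\theta_2 ,
\end{equation*}
where $B(\theta)=\sum_{n\neq 0}n^{-2}e^{in\theta}$. For $x=\theta-\pi\in[-\pi,\pi]$ we have $B=x^2/2-\pi^2/6$. Since $c_0=c_{\pm1}=0$, the integral does not change if we replace $B$ by
\begin{equation*}
\frac{x^2}{2}+\frac52\cos x-\frac{17}{10}.
\end{equation*}
On $[0,\pi]$, the function $x^2/2+\frac52\cos x$ decreases from $5/2$ until the point where $x=\frac52\sin x$, and then increases to $(\pi^2-5)/2<5/2$. That point lies between $2.12$ and $2.13$, so the minimum is at least $\frac12(2.12)^2+\frac52\cos 2.13>0.9$. Thus the new kernel is at most $4/5$ in absolute value, and $\mean{q^2}\leq\frac45\cdot\frac I4$.
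\end{proof}

\begin{lem}\label{lem:f}
We have $e^{2f}\leq 3I/4$ everywhere.
\end{lem}

\begin{proof}
For $\psi=e^{-f/2}$, equation (\ref{eqn:s3}) reads
\begin{equation}\label{eqn:psi}
\psi''=\tfrac12q\psi+\tfrac14\psi^{-3}.
\end{equation}
Let $a=1/\sqrt8$. By (\ref{eqn:s1}),
\begin{equation*}
R:=\psi''+a^2\psi=\tfrac18\gamma^2\psi+\tfrac14\psi^{-3}>0 .
\end{equation*}
The periodic Green function of $d^2/d\theta^2+a^2$ gives
\begin{equation*}
\psi(\theta)=\int_0^{2\pi}\frac{\cos(a(x-\pi))}{2a\sin\pi a}\,R(\theta-x)\,dx .
\end{equation*}
Since $\int_0^{2\pi}R=2\pi a^2\mean{\psi}$, the ratio $\psi/\mean{\psi}$ lies between $\pi a\cot\pi a=0.5504\ldots$ and $\pi a/\sin\pi a=1.2396\ldots$. In particular,
\begin{equation}\label{eqn:harnack}
\tfrac{11}{20}\mean{\psi}\leq\psi\leq\tfrac54\mean{\psi}.
\end{equation}

Multiply (\ref{eqn:psi}) by $\psi$ and integrate by parts, using $q=P'$. We get
\begin{equation*}
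\tfrac14\mean{\psi^{-2}}=\mean{P\psi\psi'}-\mean{\psi'^2}\leq\tfrac14\mean{P^2\psi^2}.
\end{equation*}
By Jensen's inequality, $\mean{\psi^{-2}}\geq\mean{\psi}^{-2}$. Together with the upper bound in (\ref{eqn:harnack}), this gives $\mean{\psi}^{-4}\leq\frac{25}{16}\mean{P^2}$. By the lower bound and Lemma \ref{lem:q},
\begin{equation*}
e^{2f}=\psi^{-4}\leq\Big(\frac{20}{11}\Big)^4\frac{25}{16}\mean{P^2}\leq 18\mean{P^2}\leq\frac34I .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Multiply (\ref{eqn:s2}) by $\gamma'$. Using $\gamma\gamma'=2q'$ and then (\ref{eqn:s3}), we obtain
\begin{equation*}
I=\mean{\gamma'\tilde q}-2\mean{f''q}=\mean{\gamma'\tilde q}+2\mean{q^2}+\mean{q(e^{2f}-f'^2)}.
\end{equation*}
The average of (\ref{eqn:s3}) gives $\mean{e^{2f}-f'^2}=0$. By (\ref{eqn:s1}) and (\ref{eqn:s2}), the last term above is therefore
\begin{equation*}
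\tfrac14\mean{\gamma^2(e^{2f}-f'^2)}=\tfrac14\mean{\gamma^2e^{2f}}-\tfrac14\mean{(\gamma'-\tilde q)^2}.
\end{equation*}
Expanding the square and using $\mean{\tilde q^2}=\mean{q^2}$, we arrive at the identity
\begin{equation*}
5I=6\mean{\gamma'\tilde q}+7\mean{q^2}+\mean{\gamma^2e^{2f}}.
\end{equation*}
Recall that $\mean{\gamma^2}=1$. The Cauchy--Schwarz inequality and Lemmas \ref{lem:q} and \ref{lem:f} give
\begin{equation*}
5I\leq\Big(\frac{6}{\sqrt5}+\frac75+\frac34\Big)I\leq 4.9\,I .
\end{equation*}
Hence $I=0$. Then Lemma \ref{lem:f} says that $e^{2f}\leq 0$, which is a contradiction.
\end{proof}

\begin{rem}
On $X_*$ the flow exists for all time by Proposition \ref{prop:long}, but $\norm{U(t)}_\infty$ is unbounded. Otherwise $\mathcal F$ would be bounded from below along the flow, and Lemma \ref{lem:energy} would give a uniform metric as a subsequential limit.
\end{rem}

\appendix

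\section{}

Here we prove Lemma \ref{lem:MT}. We use Moser's inequality \cite{Mo} in the form
\begin{equation}\label{eqn:moser}
\log\int_Be^{\varphi}\leq\frac{1}{16\pi}\int_B\abs{\nabla\varphi}^2+C\qquad\mbox{for }\varphi\in W^{1,2}_0(B),
\end{equation}
where $B$ is a Euclidean disc. Fix a small $\varepsilon>0$. Below, $C$ may depend on $\varepsilon$, while $\varepsilon'$ stands for quantities that tend to zero with $\varepsilon$. We write $E_Z$ for the energy on a set $Z$.

\subsection{Away from the vertices}

Let $Z$ be an open set covered by books and let $Z'\subset Z$ be compact. We claim that
\begin{equation}\label{eqn:local}
\log\int_{Z'}e^U\leq\frac{1+\varepsilon'}{16\pi}E_Z(U)+C\norm{U}_{L^1(Z)}+C .
\end{equation}

Any two half-discs of a book form a disc. If the book is small, the metric on this disc is within a factor $1+\varepsilon$ of the Euclidean metric in Fermi coordinates. Every book has at least two half-discs, so there are finitely many such discs $B\subset Z$ for which the concentric discs $B'$ of half the radius cover $Z'$. It suffices to estimate the integral over one $B'$.

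We truncate as in Chen and Li \cite{CL}. For $\eta>0$, let $m=\eta^{-1}\norm{U}_{L^1(B)}$ and $\xi=(U-m)^+$. The set where $\xi\neq 0$ has area at most $\eta$. By the H\"older and Sobolev inequalities,
\begin{equation*}
\int_B\xi^2\leq C\eta^{1/2}\int_B\big(\abs{\nabla\xi}^2+\xi^2\big),
\end{equation*}
with $C$ independent of $\eta$. So $\int_B\xi^2\leq 2C\eta^{1/2}E_B(U)$ for small $\eta$. Let $\phi$ be a cutoff function supported in $B$ with $0\leq\phi\leq 1$ and $\phi=1$ on $B'$. If $\eta$ is small enough, then $E_B(\phi\xi)\leq(1+\varepsilon')E_B(U)$. Since $U\leq m+\phi\xi$ on $B'$, (\ref{eqn:local}) follows from (\ref{eqn:moser}).

\subsection{Near a vertex}

We may assume $\bar U=0$, so that $\norm{U}_H\leq CE(U)^{1/2}$. In a small neighborhood $\set{d_v\leq\delta}$ of $v$, the metric $\bar g$ is within a factor $1+\varepsilon$ of the cone metric. With $\tau=\log(\delta/d_v)$, the punctured cone is conformal to the cylinder $[0,\infty)\times L_v$, and $d\tilde A$ is at most $Ce^{-2(1+\beta_v)\tau}$ times the area element of the cylinder. We compute on the cylinder, which changes energies by a factor of at most $1+\varepsilon'$.

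Let $Z_j=[j,j+1]\times L_v$ and let $m_j$ be the average of $U$ on $Z_j$. Denote by $E_j^-$ and $E_j^+$ the energies of $U$ on $\set{\tau\leq j+1}$ and $\set{\tau\geq j+1}$. We have $\abs{m_0}\leq CE(U)^{1/2}$. Integrating $\partial_\tau U$ gives
\begin{equation*}
m_j-m_0\leq\Big(\frac{(j+1)E_j^-}{\bar\ell_v}\Big)^{1/2}\leq 2(1-\varepsilon)(1+\beta_v)(j+1)+\frac{E_j^-}{8(1-\varepsilon)\ell_v}.
\end{equation*}
Now apply (\ref{eqn:local}) to $U-m_j$, with $Z'=Z_{j+2}$ and $Z=(j+1,j+4)\times L_v$. The constants do not depend on $j$, by translation invariance. Since $L_v$ is connected, the Poincar\'e inequality on $[j,j+4]\times L_v$ bounds the $L^1$ term by $CE(U)^{1/2}$. Thus
\begin{equation*}
\log\int_{Z_{j+2}}e^{U}\leq m_j+\frac{1+\varepsilon'}{16\pi}E_j^++CE(U)^{1/2}+C .
\end{equation*}
We combine the last two inequalities, using $E_j^-+E_j^+\leq(1+\varepsilon')E(U)$ and $\ell\leq\min\set{2\pi,\ell_v}$. The result is
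\begin{equation*}
\int_{Z_{j+2}}e^Ud\tilde A\leq Ce^{-2\varepsilon(1+\beta_v)j}\exp\Big(\frac{1+\varepsilon'}{8\ell}E(U)+CE(U)^{1/2}\Big).
\end{equation*}
Summing over $j\geq 0$ bounds the integral over $\set{\tau\geq 2}$. The rest of $X$ is contained in a compact set without vertices, where (\ref{eqn:local}) gives the same bound. Finally, $CE(U)^{1/2}\leq\varepsilon E(U)+C$. Choosing $\varepsilon$ small proves Lemma \ref{lem:MT}.

\end{document}
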